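\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{dfnz}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\def\R{\mathbb R}
\def\TT{\mathbb T}
\def\LL{\mathcal L}
\def\PP{\mathcal P}
\def\QQ{\mathcal Q}
\def\FF{\mathcal S}

\begin{document}

\title{Motion by Curvature of a Triod without Blow--up Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Magni, Mantegazza and Novaga: an
embedded triod moving by curvature in a strictly convex domain, with fixed
endpoints on the boundary, either has a curve whose length degenerates, or
exists forever and converges to the Steiner triod. The curvature is bounded
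directly, by applying the maximum principle to the signed area cut off by a
chord.
\end{abstract}

\section{Introduction}

This note concerns the motion by curvature of a {\em triod}: three plane
curves which leave a common point at angles of $120$ degrees and end at fixed
points on the boundary of a convex domain. The motion is the gradient flow of
the total length. It models the migration of grain boundaries near a triple
junction, and it is the first case to understand among the curvature flows of
singular sets.

Short time existence goes back to Bronsard and Reitich~\cite{BR}. Mantegazza,
Novaga and Tortorelli~\cite{MNT} showed that the flow continues as long as no
curve collapses and the curvature is bounded in $L^2$. They conjectured that,
for an embedded triod, only the collapse of a curve can stop it. Magni,
Mantegazza and Novaga~\cite{MMN} settled the conjecture with the following
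theorem, of which we give a new proof.

\begin{teo}\label{main}
Let $\Omega\subset\R^2$ be open and strictly convex, and let $\TT_0$ be a
smooth triod embedded in $\Omega$, with endpoints
$P^1,P^2,P^3\in\partial\Omega$. Then $\TT_0$ has a unique smooth evolution by
curvature $\TT_t$ with these endpoints, on a maximal interval $[0,T)$, and
every $\TT_t$ is a triod embedded in $\Omega$. Moreover, either the length of
one of the three curves has inferior limit zero as $t\to T$, or $T=+\infty$ and
$\TT_t$ converges in $C^1$ to the unique Steiner triod connecting
$P^1,P^2,P^3$.
\end{teo}

The proofs known to us all analyze a hypothetical singularity by rescaling.
They use Huisken's monotonicity formula~\cite{H90}, a classification of the
blow--up limits, an embeddedness estimate to show that these have multiplicity
one, and a local regularity argument. In~\cite{MMN} the last step combines the
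estimates of Ecker and Huisken~\cite{EH} with localized integral estimates. It
can be replaced by the regularity theorem of Ilmanen, Neves and
Schulze~\cite{INS}; see also~\cite{TW,MNPS,MNP}.

We show that the embeddedness estimate, put in a sharp form, makes the other
three steps unnecessary. Let $d$ be the distance between two points of the
triod, and $A$ the signed area between their chord and the path joining them.
As long as no curve collapses, we prove on bounded time intervals that, for a
suitable constant $b$,
\begin{align}
|A|&\le \frac{d^2}{4\sqrt3}+b\,d^3 &&\text{for all pairs of points,}
\label{I1}\\
|A|&\le 18\,b\,d^3 &&\text{for pairs on the same curve.}\label{I2}
\end{align}
The first term in~\eqref{I1} is exactly the area of the isosceles triangle with
base $d$ and apex angle $120$ degrees. For this reason~\eqref{I1} bounds the
speed of the junction. That bound is the boundary information needed to
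prove~\eqref{I2}, and for short chords~\eqref{I2} says that the curvature is at
most $216\,b$. Both inequalities come from one computation. From the theory of
networks we use only short time existence and the continuation criterion
(Theorem~\ref{short}), which have nothing to do with embeddedness.

\medskip

Several ideas are borrowed. Estimating $d^2/A$ by the maximum principle is due
to Hamilton~\cite{Ham}; see also Huisken~\cite{H98}. It was adapted to triods
in~\cite[Section~4]{MNT}, where the constant $4\sqrt3$ and the reflection
through the endpoints already appear, and where the outcome is a positive lower
bound for that ratio. The principle that a comparison which is sharp at small
scales bounds the curvature is due to Andrews and Bryan~\cite{AB1,AB2}, who
proved Grayson's theorem on closed curves in this way. Signed areas enter a
two--point maximum principle for single curves in the work of Sobnack and
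Topping~\cite{ST}. The tangent angle, which we use for the convergence, is
treated as a function on a tree in~\cite{INS}. What we have not found in the
literature are the estimates~\eqref{I1} and~\eqref{I2} and their use to control
the junction.

\section{Definitions and Preliminary Results}

Let $\TT$ be the tree made of three copies $E^1,E^2,E^3$ of $[0,1]$, its
{\em edges}, glued at $0$. We write $O$ for the common point and $P^i$ for the
other end of $E^i$, and we use the same letters for their images in the plane.

\begin{dfnz}
A {\em triod} is a continuous map $F:\TT\to\R^2$ whose restrictions
$\gamma^i=F|_{E^i}$ are smooth regular curves, with unit tangents $\tau^i$
satisfying $\tau^1+\tau^2+\tau^3=0$ at $O$. It is {\em embedded in $\Omega$} if
$F$ is injective, sends the three endpoints to $\partial\Omega$, and sends all
other points to $\Omega$.
\end{dfnz}

Let $s$ be the arclength, $\nu$ the counterclockwise rotation of $\tau$ by
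$\pi/2$, and $k$ the curvature, so that $\tau_s=k\nu$. We write $L^i$ for the
length of $\gamma^i$, $L=L^1+L^2+L^3$, and $u\wedge v=u_1v_2-u_2v_1$. Indices
are taken modulo three and ordered so that, at $O$, $\tau^{i+1}$ is $\tau^i$
rotated counterclockwise by $2\pi/3$.

\begin{dfnz}
A family of triods $\TT_t=F(\cdot,t)$ {\em moves by curvature} if its endpoints
are fixed and on each edge $\gamma_t=k\nu+\lambda\tau$ for some function
$\lambda$.
\end{dfnz}

The next result is~\cite[Theorems~1.1 and~1.2]{GMP}. It does not assume or
assert that the triods are embedded.

\begin{teo}\label{short}
Every triod has a maximal evolution by curvature on an interval $[0,T)$, unique
up to reparametrization, continuous in time with values in $C^1$, and smooth
for $t>0$. If $T<+\infty$, then $\liminf_{t\to T}L^i=0$ for some $i$, or
$\limsup_{t\to T}\int_{\TT_t}k^2\,ds=+\infty$.
\end{teo}

For initial data satisfying the compatibility conditions of every order, the
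flow is smooth up to $t=0$. This, and the continuation criterion, were first
proved in~\cite[Section~3]{MNT} for the parametrization
$\gamma_t=\gamma_{xx}/|\gamma_x|^2$. The choice of $\lambda$ plays no role
below.

Set $\LL=\partial_t-\lambda\partial_s-\partial_s^2$. Differentiating the
equation of motion gives the usual formulas
\begin{equation}\label{evol}
\LL\gamma=0\,,\qquad \partial_t\,ds=(\lambda_s-k^2)\,ds\,,\qquad
\tau_t=(k_s+\lambda k)\nu\,.
\end{equation}
At the endpoints $k=\lambda=0$. If $V$ is the velocity of the junction, then at
$O$
\begin{equation}\label{junction}
k^i=\langle V,\nu^i\rangle\,,\qquad \lambda^i=\langle V,\tau^i\rangle\,,
\qquad\text{hence}\qquad \sum_i k^i=\sum_i\lambda^i=0\,.
\end{equation}
In particular $L'=-\int_{\TT_t}k^2\,ds\le0$. The angle condition also has the
following consequence:
\begin{equation}\label{star}
\text{for every $e\in\R^2\setminus\{0\}$ there is an $i$ with
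$\langle e,\tau^i\rangle\le-|e|/2<0$ at $O$.}
\end{equation}
Thus a nonconstant affine function of $F$ never has a local minimum at $O$.

This gives a {\em maximum principle on the triod}. Suppose that $\LL u\ge0$ on
the edges, that $u(\cdot,t)$ never has a local minimum at $O$, and that $u\ge0$
at $t=0$ and at the endpoints. Then $u\ge0$. Indeed, a negative minimum of
$u+\varepsilon t$ on $\TT\times[0,t_1]$ would lie inside an edge at a positive
time, and there $\LL(u+\varepsilon t)\le0$, which is impossible for
$\varepsilon>0$.

From now on $\TT_t$ is the maximal flow of a triod embedded in the strictly
convex set $\Omega$.

\begin{lemma}\label{inside}
Apart from its endpoints, $\TT_t$ lies in $\Omega$ for every $t\in[0,T)$.
\end{lemma}

\begin{proof}
Let $h$ be a nonconstant affine function, positive on $\Omega$, and let
$u=h\circ F$. Then $\LL u=0$, so $u\ge0$. Since $O$ is not a minimum point,
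$u(O,t)>0$. The strong maximum principle on each edge then gives $u>0$ inside
the edges. Finally, $\Omega$ is the intersection of the half--planes
$\{h>0\}$.
\end{proof}

Injectivity of a triod is an open condition in $C^1$, so $\TT_t$ is embedded in
$\Omega$ for small $t$. Moving the origin of time to such an instant, {\em we
assume that the flow is smooth up to $t=0$}, and we set $L_0=L(0)$.

By strict convexity there are affine functions $h^i$ with $|\nabla h^i|=1$,
$h^i(P^i)=0$ and $h^i>0$ on $\overline\Omega\setminus\{P^i\}$. The next lemma
is where a lower bound on the lengths enters the curvature estimate.

\begin{lemma}\label{sep}
Let $t_1\le T$ be finite and suppose that $L^1,L^2,L^3\ge\ell>0$ on $[0,t_1)$.
Then there is $\delta>0$ such that
\begin{equation}\label{delta}
h^i\circ F\ge\delta\quad\text{on } E^j\times[0,t_1)\,,\quad
\text{whenever } j\ne i\,.
\end{equation}
\end{lemma}

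\begin{proof}
Choose a smooth nondecreasing function $f:[0,+\infty)\to[0,1]$ which vanishes
near $0$, is convex on $[0,\ell/3]$, is positive at $\ell/3$, and equals $1$ on
$[\ell/2,+\infty)$. Then $-f''\le\mu f$ for some $\mu>0$. Let $r(x,t)$ be the
length of the path from $x$ to $P^i$ along the triod. On $E^i$ we have $r_s=-1$
and, by~\eqref{evol}, $\LL r=-\int_x^{P^i}k^2\,ds\le0$. Near $O$ and on the
other edges $f(r)=1$. Hence $\LL f(r)\le\mu f(r)$ on every edge, and
$$
u=h^i\circ F-\eta\, e^{-\mu t}f(r)
$$
satisfies $\LL u\ge0$ and has no local minimum at $O$. For small $\eta>0$ we
have $u\ge0$ at $t=0$ and at the endpoints. Therefore $u\ge0$, and we can take
$\delta=\eta e^{-\mu t_1}$.
\end{proof}

We prolong each edge $E^i=[0,1]$ to $\widehat E^i=[0,2]$ by setting
$\gamma^i(x,t)=2P^i-\gamma^i(2-x,t)$ for $x\in[1,2]$. Since $k=0$ at $P^i$, the
prolonged curve is $C^2$ in arclength and moves by curvature. By
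Lemma~\ref{inside}, $h^i<0$ on the added part $x>1$. In particular each
prolonged curve is embedded at $t=0$. We consider two compact families of pairs
of points of the prolonged tree,
$$
\PP=(\TT\times\TT)\cup\bigcup_i\,(\widehat E^i\times\widehat E^i)\,,\qquad
\QQ=\bigcup_i\,(E^i\times E^i)\subset\PP\,.
$$
If a pair belongs to one of them, so does every pair of points on the path
between its two points.

\begin{dfnz}
For $(x,y)\in\PP$ let $p=F(x,t)$, $q=F(y,t)$, $d=|q-p|$, and let $\Gamma$ be
the oriented curve traced by $F(\cdot,t)$ along the path from $x$ to $y$. The
{\em signed area} of the pair is
$$
A(x,y,t)=\frac12\int_\Gamma(z-p)\wedge dz
=\frac12\int_\Gamma z\wedge dz-\frac12\,p\wedge q\,.
$$
\end{dfnz}

The function $A$ is antisymmetric in $x,y$ and invariant under rotations and
translations. If $\Gamma$ followed by the chord $[q,p]$ is a simple closed
curve, then $|A|$ is the enclosed area, and $A>0$ means that the curve runs
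counterclockwise. Since $\Gamma$ has length at most $2L_0$, we have
$|A|\le L_0^2$. Finally, if $w$ lies on the path from $x$ to $y$, then
\begin{equation}\label{add}
A(x,y,t)=A(x,w,t)+A(w,y,t)\qquad\text{whenever } F(w,t)\in[p,q]\,.
\end{equation}

\begin{lemma}\label{small}
For every $t_1<T$ there are $l_0,C>0$ with the following property. If
$t\le t_1$ and $\Gamma$ has length $l\le l_0$, then $d\ge l/2$, and
$$
|A|\le\frac{d^2}{4\sqrt3}+Cd^3\quad\text{on }\PP\,,\qquad
|A|\le Cd^3\quad\text{on }\QQ\,.
$$
\end{lemma}

\begin{proof}
The curvature is bounded on $[0,t_1]$. Hence, up to errors $O(l^3)$, the
quantities $A$ and $d^2$ are those of a segment of length $l$ or, if $\Gamma$
passes through $O$, those of two segments of lengths $l_1+l_2=l$ meeting at
$120$ degrees. In the first case $A=0$ and $d=l$. In the second,
$|A|=\frac{\sqrt3}4l_1l_2$ and
$d^2=l_1^2+l_1l_2+l_2^2\ge\max\{3l_1l_2,\frac34l^2\}$.
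\end{proof}

At $t=0$, by embeddedness, $d$ is bounded away from zero when $l\ge l_0$. So
there is $b_0>0$ such that
\begin{equation}\label{init}
|A|\le\frac{d^2}{4\sqrt3}+b_0d^3\quad\text{on }\PP\,,\qquad
|A|\le b_0d^3\quad\text{on }\QQ\,,\qquad\text{at } t=0\,.
\end{equation}

We now compute the derivatives of
$$
Z(x,y,t)=\psi(d)-A\,,\qquad \psi(d)=ad^2+bd^3\,,\qquad a>0\,,\ b\ge0\,.
$$
Fix a time and a pair with $d>0$, and rotate the axes so that $q-p=(d,0)$.
Define $\alpha\in(0,\pi/2)$, the number $\rho$, and two vectors of length
$\rho$ by
$$
\tan\alpha=\frac{2\psi'(d)}{d}=4a+6bd\,,\qquad \rho=\frac d{2\cos\alpha}\,,
$$
$$
G_p=-\rho\,(\sin\alpha,\cos\alpha)\,,\qquad
G_q=\rho\,(\sin\alpha,-\cos\alpha)\,.
$$

\begin{lemma}\label{var}
Let $p$ and $q$ slide along the curves at the fixed time. Denote derivatives
along this motion by dots and set $\xi=\dot q-\dot p$. Then, with $k$ computed
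in the orientation of $\Gamma$,
\begin{align}
\dot Z&=\langle G_p,\dot p\rangle+\langle G_q,\dot q\rangle\,,\label{first}\\
Z_t-\ddot Z&=\int_\Gamma k\,ds+\dot q\wedge\dot p-\psi''\xi_1^2
-\frac{\psi'}d\,\xi_2^2
+\langle G_p,p_t-\ddot p\rangle+\langle G_q,q_t-\ddot q\rangle\,.
\label{second}
\end{align}
\end{lemma}

\begin{proof}
We have $\dot d=\xi_1$, $\ddot d=\xi_2^2/d+(\ddot q-\ddot p)_1$ and
$d_t=(q_t-p_t)_1$. From the definition of $A$,
$$
\dot A=\tfrac12(q-p)\wedge(\dot p+\dot q)\,,\qquad
\ddot A=\dot q\wedge\dot p+\tfrac12(q-p)\wedge(\ddot p+\ddot q)\,.
$$
Since $F_t$ is continuous along $\Gamma$, also at $O$, and
$F_t\wedge\tau=-k$, an integration by parts gives
$$
A_t=-\int_\Gamma k\,ds+\tfrac12(q-p)\wedge(p_t+q_t)\,.
$$
Both formulas follow, because $G_p=(-\psi',-d/2)$ and $G_q=(\psi',-d/2)$.
\end{proof}

Write the unit tangents of $\Gamma$ at $p$ and at $q$ as
$(\cos\alpha_p,-\sin\alpha_p)$ and $(\cos\alpha_q,\sin\alpha_q)$, with
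$\alpha_p,\alpha_q\in[0,2\pi)$. By~\eqref{first}, sliding $p$ or $q$ into
$\Gamma$ at unit speed changes $Z$ at the respective rates
\begin{equation}\label{rates}
\rho\sin(\alpha_p-\alpha)\,,\qquad \rho\sin(\alpha_q-\alpha)\,.
\end{equation}

The following proposition is the core of the proof. We say that a pair is
{\em interior} to a family if both its points are interior points of prolonged
edges and all nearby pairs belong to the family.

\begin{prop}\label{contact}
Let $b\ge b_0$, and let either $\FF=\PP$ and $a>\frac1{4\sqrt3}$, or $\FF=\QQ$
and $a>0$. Suppose that, at some time, $Z\le0$ for some pair of distinct points
in $\FF$. Then there is a first such time $t_*>0$, and $Z(\cdot,\cdot,t_*)\ge0$
on $\FF$. Every {\em contact pair}, that is, every $(x,y)\in\FF$ with $x\ne y$
and $Z(x,y,t_*)=0$, has $d>0$ and the following properties.
\begin{itemize}
\item[(i)] If $\FF=\PP$ and $x,y\in\TT$, then neither point is $O$.
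\item[(ii)] The pair is not interior to $\FF$.
\item[(iii)] If $\FF=\QQ$ and exactly one of $x,y$ is an end of their edge,
then $2\alpha\le\tan\alpha+\rho|V|$.
\end{itemize}
\end{prop}

\begin{proof}
For pairs of distinct points, $Z>0$ at $t=0$ by~\eqref{init}. By
Lemma~\ref{small}, also $Z>0$ when $\Gamma$ is short, uniformly on compact time
intervals. By compactness $t_*$ exists, and $Z\ge0$ on $\FF$ up to that time.
So a contact pair minimizes $Z(\cdot,\cdot,t_*)$ on $\FF$ and has $Z_t\le0$.

The curve $\Gamma$ is injective. Otherwise, a shortest subarc with coinciding
ends would be a simple loop, and for one of its orientations $Z=-A<0$. In
particular $d>0$. Moreover, $\Gamma$ does not meet the open chord. Otherwise
the chord would split into two parts of lengths $d_1,d_2>0$, and~\eqref{add}
would give
$$
A\le\psi(d_1)+\psi(d_2)<\psi(d)=A\,.
$$
Hence $\Gamma$ and the chord form a simple closed curve, which runs
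counterclockwise because $A>0$.

The rates~\eqref{rates} are nonnegative, so
$\alpha_p,\alpha_q\in[\alpha,\alpha+\pi]$. The closed curve therefore has no
cusps. Its exterior angles are $\pi-\alpha_p$, $\pi-\alpha_q$, and $\pm\pi/3$
if $\Gamma$ passes through $O$. By the theorem of turning tangents, these
angles and $\int_\Gamma k\,ds$ add up to $2\pi$. Thus
\begin{equation}\label{turn}
\int_\Gamma k\,ds\ge2\alpha-\kappa\,,\qquad\text{where }
\kappa=\pi/3\text{ if }\FF=\PP\,,\quad \kappa=0\text{ if }\FF=\QQ\,.
\end{equation}

(i) If $x=O$, we may slide $p$ into each of the three curves.
By~\eqref{first} and~\eqref{star}, one of these motions decreases $Z$, which is
impossible. The case $y=O$ is the same.

(ii) At an interior pair, $G_p$ and $G_q$ are normal to the curves
by~\eqref{first}. So we can slide at unit speed with
\begin{equation}\label{mirror}
\dot p=(-\cos\alpha,\sin\alpha)\,,\qquad \dot q=(\cos\alpha,\sin\alpha)\,.
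\end{equation}
Then $\ddot p$ and $\ddot q$ are the curvature vectors, so $p_t-\ddot p$ and
$q_t-\ddot q$ are tangential and the last two terms in~\eqref{second} vanish.
Also $\dot q\wedge\dot p=\sin2\alpha$, $\xi=(2\cos\alpha,0)$ and
$\psi''=\frac12\tan\alpha+3bd$. Hence
$$
0\ge Z_t-\ddot Z=\int_\Gamma k\,ds+\sin2\alpha-4\psi''\cos^2\alpha
\ge2\alpha-\kappa-12\,bd\cos^2\alpha\,.
$$
The concavity of the arctangent gives
$\alpha-\arctan(4a)\ge6bd\cos^2\alpha$. We obtain $2\arctan(4a)\le\kappa$,
which contradicts the choice of $a$.

(iii) Keep the end of the edge still, and slide the other point as
in~\eqref{mirror}. Now $\dot q\wedge\dot p=0$, $\xi_1^2+\xi_2^2=1$, and both
$\psi''$ and $\psi'/d$ are at most $\tan\alpha$. Of the last two terms
in~\eqref{second}, the one of the sliding point vanishes as before. The other
is at least $-\rho|V|$, since the end has velocity $V$ or $0$ in time. With
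\eqref{turn} this gives $0\ge Z_t-\ddot Z\ge2\alpha-\tan\alpha-\rho|V|$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

In the next three statements we assume that~\eqref{delta} holds on some
interval $[0,t_1)$ with $t_1\le T$, and we set
$$
B=\max\{b_0,\,L_0^2/\delta^3\}\,.
$$
If $b\ge B$, a contact pair satisfies $Bd^3<\psi(d)=A\le L_0^2$, and therefore
$d<\delta$.

\begin{prop}\label{est1}
For $t\in[0,t_1)$ the map $F(\cdot,t)$ is injective on $\TT$, and
$$
|A|\le\frac{d^2}{4\sqrt3}+Bd^3\qquad\text{on }\PP\,.
$$
\end{prop}

\begin{proof}
Take $\FF=\PP$, $a>\frac1{4\sqrt3}$ and $b=B$, and suppose that $(x,y)$ is a
contact pair at a time $t_*<t_1$.

Assume first that $x$ and $y$ do not lie on a common prolonged edge. Then they
lie on different edges of $\TT$ and neither is $O$. Neither is an endpoint,
by~\eqref{delta} and $d<\delta$. So the pair is interior, against~(ii).

Assume now that $x,y\in\widehat E^i$. By~(ii), one of them is an end of
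$\widehat E^i$. The reflection through $P^i$ preserves $d$ and $A$, so we may
suppose that this end is $O$. As $h^i(O)\ge\delta>d$, the function $h^i$ is
positive at the other point, which therefore belongs to $E^i$. This
contradicts~(i).

Thus $Z>0$ for all pairs of distinct points in $\PP$. Since $A$ is
antisymmetric, this means $|A|<\psi(d)$, and in particular $d>0$. To conclude,
let $a$ decrease to $\frac1{4\sqrt3}$.
\end{proof}

\begin{cor}\label{speed}
For $t\in[0,t_1)$ the velocity of the junction satisfies $|V|\le18B$.
\end{cor}

\begin{proof}
Let $p\in\gamma^{i+1}$ and $q\in\gamma^i$ be the points at arclength $s$ from
$O$, and let $m=k^i-k^{i+1}$, evaluated at $O$. Consider $Z$ with
$a=\frac1{4\sqrt3}$ and $b=0$, so that $\alpha=\pi/6$. As $s\to0$ we have
$d=\sqrt3\,s+O(s^2)$ and $\rho=s+O(s^2)$. The angles $\alpha_p$ and $\alpha_q$
both equal $\pi/6+O(s)$, and since $\Gamma$ turns left by $\pi/3$ at $O$,
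$$
\alpha_p+\alpha_q-\frac\pi3=\int_\Gamma k\,ds=ms+O(s^2)\,.
$$
By~\eqref{rates}, $dZ/ds=-ms^2+O(s^3)$, so $Z=-ms^3/3+O(s^4)$.
Proposition~\ref{est1} says that $Z\ge-Bd^3$, hence $m\le9\sqrt3\,B$. On the
other hand, by~\eqref{junction},
$$
m=\langle V,\nu^i-\nu^{i+1}\rangle=-\sqrt3\,\langle V,\tau^{i+2}\rangle\,.
$$
Therefore $\langle V,\tau^j\rangle\ge-9B$ for every $j$, and~\eqref{star} gives
the claim.
\end{proof}

\begin{prop}\label{est2}
For $t\in[0,t_1)$ we have $|A|\le18Bd^3$ on $\QQ$, and $|k|\le216B$.
\end{prop}

\begin{proof}
Take $\FF=\QQ$, $a>0$ and $b=18B$, and suppose that there is a contact pair at
a time $t_*<t_1$. By~(ii), one of its points is an end of their edge. The other
is not, because $|O-P^i|\ge\delta>d$. So~(iii) applies.

Proposition~\ref{est1} gives $ad^2+18Bd^3=A\le\frac{d^2}{4\sqrt3}+Bd^3$, that
is, $a+17Bd\le\frac1{4\sqrt3}$. Hence
$$
\tan\alpha=4a+108Bd\le\frac{108}{17}\cdot\frac1{4\sqrt3}<1\,.
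$$
It follows that $\alpha\ge\frac\pi4\tan\alpha\ge\frac34\tan\alpha$ and
$\rho\le d$. By Corollary~\ref{speed}, $\rho|V|\le18Bd\le\frac16\tan\alpha$.
Then~(iii) yields $\frac32\tan\alpha\le\frac76\tan\alpha$, which is absurd.

Thus $Z>0$ for distinct points, and letting $a\to0$ proves the first claim. The
second follows from it, since a short arc of a smooth curve has
$|A|=|k|\,d^3/12+O(d^4)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Existence and uniqueness are given by Theorem~\ref{short}. For every $t_1<T$
the lengths are bounded away from zero on $[0,t_1]$. So Lemmas~\ref{inside}
and~\ref{sep} and Proposition~\ref{est1} show that $\TT_t$ is embedded in
$\Omega$ for all $t<T$.

Suppose that no length has inferior limit zero as $t\to T$, so that
$L^1,L^2,L^3\ge\ell>0$ on $[0,T)$. If $T$ were finite, Lemma~\ref{sep} and
Proposition~\ref{est2} would apply with $t_1=T$ and give
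$\int_{\TT_t}k^2\,ds\le(216B)^2L_0$, contradicting Theorem~\ref{short}. Hence
$T=+\infty$.

It remains to prove the convergence. By the angle condition, there is a
continuous function $\theta:\TT\times[0,+\infty)\to\R$ such that on $E^j$ the
tangent $\tau^j$ has argument $\theta+2\pi j/3$. We have $\theta_s=k$ and
$\theta_t=k_s+\lambda k$. For any nonnegative convex function
$\varphi\in C^2(\R)$, formulas~\eqref{evol} give
$$
\frac d{dt}\int_{\TT_t}\varphi(\theta)\,ds
=\int_{\TT_t}\bigl(k\varphi'(\theta)+\lambda\varphi(\theta)\bigr)_s\,ds
-\int_{\TT_t}\bigl(\varphi''(\theta)+\varphi(\theta)\bigr)k^2\,ds\le0\,.
$$
Indeed, the first integral on the right vanishes by~\eqref{junction} and
because $k=\lambda=0$ at the endpoints. Let $I_t$ be the interval
$\theta(\TT,t)$. Taking $\varphi=\operatorname{dist}(\cdot,I_{t_0})^3$, we see
that $I_t\subset I_{t_0}$ for $t\ge t_0$. Moreover,
$$
|I_t|^2\le\Bigl(\int_{\TT_t}|k|\,ds\Bigr)^2\le L_0\int_{\TT_t}k^2\,ds
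=-L_0L'(t)\,,
$$
and the right--hand side is integrable on $[0,+\infty)$. So the nested
intervals $I_t$ shrink to a point, and the tangents $\tau^j$ converge uniformly
to constant unit vectors $e^j$ forming angles of $120$ degrees.

Integrating along the curves, $P^j-O(t)=L^j(t)\,e^j+o(1)$. Since $e^1$ and
$e^2$ are independent, $O(t)$ converges to a point $O_\infty$, and each $L^j$
has a limit, which is at least $\ell$. The three curves, parametrized with
constant speed, therefore converge in $C^1$ to the segments $[O_\infty,P^j]$.
As $e^1+e^2+e^3=0$, the point $O_\infty$ is a critical point of
$z\mapsto\sum_j|z-P^j|$. This function is strictly convex, the endpoints not
being collinear. So $O_\infty$ is its unique minimum point, and the limit is
the Steiner triod.
\end{proof}

\begin{rem}
When the flow converges, $h^i$ is positive on the limit segment
$[O_\infty,P^j]$ for $j\ne i$. Hence~\eqref{delta} holds with a single $\delta$
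on $[0,+\infty)$, and Proposition~\ref{est2} bounds the curvature uniformly for
all times.

The argument relies on there being only one junction. A path through two
junctions may have $\kappa=2\pi/3$ in~\eqref{turn}, which forces a larger value
of $a$, whereas Corollary~\ref{speed} needs the exact value $\frac1{4\sqrt3}$.
We make no claim about more general networks.
\end{rem}

\end{document}
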